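\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ID}{\widehat{\mathrm{ID}}}
\newcommand{\TI}[1]{\mathrm{TI}({<}#1)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\num}[1]{\underline{#1}}
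\newcommand{\red}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Game semantics and the arithmetic of\\ Martin-L\"of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the \emph{first-order theory} of intensional \emph{Martin-L\"of type theory (MLTT)} with One-, Zero-, N-, Pi-, Sigma- and Id-types and a hierarchy of universes. A sentence of arithmetic, possibly with predicate variables, is provable in MLTT if and only if it is provable in \emph{Heyting arithmetic with transfinite induction below $\Gamma_0$}. A corresponding result holds for each finite number of universes. This extends Goodman's conservativity theorem to universes, and Feferman's analysis of universes to sentences of arbitrary complexity. The proof is by \emph{game semantics}: A sentence is provable in MLTT exactly when Player has a primitive recursive strategy for it that a certain \emph{classical} theory proves to be winning. Hence, games are a \emph{complete} method for first-order independence questions on MLTT.

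\medskip\noindent
\textbf{Keywords:} game semantics; Martin-L\"of type theory; constructive mathematics; conservativity
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Martin-L\"of type theory and first-order arithmetic}
\emph{Martin-L\"of type theory (MLTT)} \cite{ML75} reads implication and the quantifiers as Pi- and Sigma-types. Under this reading it proves the axiom of choice, and its \emph{universes} prove new facts about numbers, e.g., the consistency of \emph{Heyting arithmetic (HA)}. A basic question on MLTT as a foundation of constructive mathematics is therefore: \emph{Which first-order sentences does it prove?}

Two partial answers have been available since the 1980s. First, without universes the answer is HA. This is \emph{Goodman's theorem} \cite{Goodman}, carried over to type theory by Beeson \cite{Beeson}. Second, with universes the proof-theoretic ordinal of MLTT is $\Gamma_0$, as conjectured by Hancock and proved by Aczel, Jervell and Feferman \cite{Aczel77,Jervell,Feferman}. This determines the $\Pi^0_2$ theorems of MLTT.

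However, the second answer rests on a realisability interpretation in a \emph{classical} theory, and so it misses distinctions that matter in constructive mathematics. For instance, it cannot tell MLTT from MLTT with \emph{Markov's principle}. Such principles have instead been shown to be unprovable one at a time.

\subsection{Game semantics}
\emph{Game semantics} \cite{Coquand95,HO} regards a proof as a \emph{strategy} by which \emph{Player} defends a formula against \emph{Opponent}. Yamada \cite{Yamada} gives game semantics of MLTT and proposes it as a tool for the meta-theory of MLTT, on the ground that it is more accurate than realisability. His evidence is that Markov's principle has no winning strategy. He leaves completeness aside, naming N-type as an obstacle.

The obstacle is real. Every true $\Pi^0_1$ sentence has a trivial winning strategy, while some of these sentences are unprovable in MLTT. Thus, besides a strategy, one must ask for a \emph{proof that it wins}. We show that on first-order types nothing else is missing, and that this proof may be classical.

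\subsection{Main results}
Let $\ML_n$ be MLTT with $n$ universes, and $\ML$ the union of these theories. Let $\gamma_0 := \varepsilon_0$ and $\gamma_{n+1} := \varphi_{\gamma_n}(0)$, so that $\Gamma_0 = \sup_n \gamma_n$. We write $\TI{\gamma}$ for transfinite induction up to each ordinal below $\gamma$, and $\PA(g)$ for Peano arithmetic with a free function symbol $g$, which stands for Opponent. We prove:

\begin{theorem*}[The arithmetic of MLTT]
Let $n \geqslant 1$, and let $A$ be a sentence of arithmetic, possibly with predicate variables. The following are equivalent (\S\ref{SecMain}):
\begin{enumerate}
\item The type that translates $A$ is inhabited in $\ML_n$;
\item There is a primitive recursive strategy on the game for $A$ such that $\PA(g) + \TI{\gamma_n}$ proves that it is winning;
\item $\HA + \TI{\gamma_n}$ proves $A$.
\end{enumerate}
Hence, the first-order theory of $\ML$ is exactly $\HA + \TI{\Gamma_0}$.
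\end{theorem*}

Our key idea is to \emph{fix one Opponent before constructing the model}. The statement that a term wins against this Opponent is arithmetical, and so it can be built into a predicative model of universes. See the beginning of \S\ref{SecTerms} for an outline.

The theorem is stable under first-order axioms, such as the arithmetical schemes of Markov's principle, Church's thesis or excluded middle:

\begin{corollary*}[First-order extensions]
For any set $\Xi$ of first-order sentences, the first-order theory of $\ML + \Xi$ is $\HA + \TI{\Gamma_0} + \Xi$ (\S\ref{SecIndependence}).
\end{corollary*}

\subsection{Related work and our contributions}
Goodman \cite{Goodman} proves that choice at all finite types is conservative over HA by combining realisability with forcing; see also \cite{Beeson,Coquand13}. Otten and van den Berg \cite{OttenBerg} adapt this method to impredicative type theory and higher-order Heyting arithmetic. The method needs a realisability model inside an \emph{intuitionistic} theory. In contrast, the models that give the bound for predicative universes \cite{Aczel77,Aczel80,Feferman} use fixed points and \emph{classical} logic, and intuitionistic theories of strictly positive fixed points are no stronger than HA \cite{Arai11}. Hence, the two methods do not simply combine.

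The results closest in form to ours concern other systems. Friedman and Scedrov \cite{FS} show that arithmetical theorems of intuitionistic set theories have well-founded recursive proof trees, and so follow from transfinite induction. Gordeev \cite{Gordeev} proves conservativity theorems for constructive theories of sets, functions and classes. To the best of our knowledge, the first-order theory of MLTT has not been determined before, even for one universe.

On the side of games, the completeness theorems of Abramsky et al.~\cite{AJV} and of Blot and Laird \cite{BL} exclude N-type, while Yamada's models of N-type and universes \cite{Yamada,YamadaU} come without a completeness theorem. Our theorem concerns the ordinary, finitary rules of MLTT with N-type, Id-types and universes.

Several of our ingredients are borrowed. Our games are Lorenzen-style dialogues for the $\omega$-rule (cf.~\cite{Felscher,Coquand95}). Recording Opponent's witnesses is Goodman's idea. Our model is a variant of the semantics by partial equivalence relations \cite{Beeson,Allen}, with the universes of Aczel and Feferman. It gives elements to false hypotheses as in \cite{Veldman,Friedman,PT}. Lemma~\ref{LemReflect} follows the pattern of normalisation by evaluation \cite{BS}. Lemma~\ref{LemBar} uses the forcing technique of \cite{CH,Avigad00}; see \cite{Arai98} for a related transfer of well-orderings. Our contribution is the notion of \emph{safety against a fixed Opponent} (\S\ref{SecSafety}), which lets a classical model certify an intuitionistic proof.

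\subsection{Concluding remarks}
We use two published results of ordinal analysis, stated in \S\ref{SecArith}. Everything else that is specific to our theorem is proved below.

Our result has the following limits. First, it concerns the inhabitation of first-order types. We do not claim that each strategy is the interpretation of a term. Second, we do not treat W-types, which need a stronger meta-theory. Finally, we do not treat function extensionality or univalence. In our model a pointwise proof of equality may appeal to a false hypothesis at an argument that Player cannot find.

\subsection{The structure of the present article}
We recall the theories involved in \S\ref{SecTheories}. We then define the games and turn winning strategies into first-order proofs in \S\ref{SecGames}. Finally, in \S\ref{SecTerms} we turn terms into winning strategies, prove the theorem and apply it to independence.

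\section{Type theories and arithmetical theories}
\label{SecTheories}
We fix the type theories in \S\ref{SecTT} and the arithmetical theories in \S\ref{SecArith}.

\begin{notation}
We use the following notations:
\begin{itemize}
\item Bold letters $\bs, \bu$ range over finite sequences of numbers, $\be$ is the empty sequence, and $\bs m$ is $\bs$ followed by $m$;
\item $\bs \preceq \bu$ means that $\bs$ is a prefix of $\bu$;
\item $\overline{g}k$ is the sequence $g(0) \dots g(k-1)$, and $\num{k}$ is the numeral $\mathsf{S}^k 0$.
\end{itemize}
\end{notation}

\subsection{Type theories}
\label{SecTT}
\begin{definition}[Type theories \cite{ML75,Hofmann}]
The theory $\ML_n$ is intensional MLTT with One-, Zero-, N-, Pi-, Sigma- and Id-types, and with universes $\mathsf{U}_0, \dots, \mathsf{U}_{n-1}$ \`a la Tarski. Each $\mathsf{U}_i$ has a decoding $\mathsf{El}_i$ and codes for the six type formers. For $j < i$, it also has codes for $\mathsf{U}_j$ and for the types $\mathsf{El}_j(\mathsf{a})$. Universes have no induction principle.
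\end{definition}

We allow the $\eta$-rules for One-, Pi- and Sigma-types; the theorem holds with or without them. As usual, the well-formedness of the contexts and types in a rule is among its premises.

\begin{definition}[First-order formulas and their translation]
The atoms of our first-order language are the equations between terms built from symbols for the primitive recursive functions, and the \textbf{\emph{$X$-atoms}} $X(s)$, where $X$ is a predicate variable. Formulas are built by $\wedge$, $\rightarrow$, $\forall$ and $\exists$. We define $\bot$ as $0 = 1$, $\neg B$ as $B \rightarrow \bot$, and $B \vee C$ as $\exists x ((x = 0 \rightarrow B) \wedge (\neg x = 0 \rightarrow C))$.

The \textbf{\emph{translation}} $B^\ast$ of a formula $B$ is a type in the context $X : \mathsf{N} \Rightarrow \mathsf{U}_0$, extended by the free variables of $B$. Function symbols are defined by the eliminator of N-type. Equations become Id-types on $\mathsf{N}$, and $X(s)$ becomes $\mathsf{El}_0(X s)$. Finally, $\wedge$ and $\exists$ become Sigma-types, and $\rightarrow$ and $\forall$ become Pi-types.
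\end{definition}

\begin{remark}
One predicate variable codes finitely many of any arity. Since $n \geqslant 1$, the type $\bot^\ast$ is logically equivalent to Zero-type, and each $B^\ast$ has a code in $\mathsf{U}_0$.
\end{remark}

\subsection{Arithmetical theories}
\label{SecArith}
We write $\HA$ for intuitionistic arithmetic in the above language, with induction and $\bot \rightarrow B$ for all formulas. We write $\PA(g)$ for classical arithmetic with a unary function symbol $g$ in place of $X$. We fix the standard primitive recursive notation system $\prec$ for $\Gamma_0$. The scheme $\TI{\gamma}$ consists of the formulas
\[
\forall x \prec \beta \, \big( \forall y \prec x \, B(y) \rightarrow B(x) \big) \rightarrow \forall x \prec \beta \, B(x)
\]
for all $\beta < \gamma$ and all formulas $B$ of the theory at hand.

\begin{definition}[Fixed point theories \cite{Feferman}]
Let $\ID_0(g) := \PA(g)$. The classical theory $\ID_{i+1}(g)$ extends $\ID_i(g)$ as follows. For each formula $\Phi(Z, x)$ of $\ID_i(g)$ with an extra predicate $Z$ that occurs only positively, it has a predicate $Z_\Phi$ and the axiom $\forall x (Z_\Phi(x) \leftrightarrow \Phi(Z_\Phi, x))$. It has induction on numbers for all formulas. The fixed points are \emph{not} assumed to be least.
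\end{definition}

We use the two halves of the solution to Hancock's conjecture:

\begin{theorem}[Lower bound \cite{Aczel77,Jervell,Feferman,Hancock}]
\label{ThmLower}
For $n \geqslant 1$ and $\beta < \gamma_n$, the theory $\ML_n$ proves transfinite induction up to $\beta$ for all predicates $\mathsf{N} \Rightarrow \mathsf{U}_0$.
\end{theorem}

\begin{theorem}[Upper bound \cite{Feferman,JKSS}]
\label{ThmUpper}
Every formula of $\PA(g)$ that is provable in $\ID_n(g)$ is provable in $\PA(g) + \TI{\gamma_n}$.
\end{theorem}

Theorem~\ref{ThmUpper} is the ordinal analysis of $\ID_n$ with a free parameter. The parameter is usually taken to be a predicate, which here is the graph of $g$.

\section{Games for first-order sentences}
\label{SecGames}
From now on, we fix a sentence $A$. We define its game in \S\ref{SecStrategies}, and prove in \S\ref{SecProofs} that clause 2 of the theorem implies clause 3. Type theory plays no role in this section.

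\subsection{Games and strategies}
\label{SecStrategies}
\begin{definition}[Instances]
An \textbf{\emph{instance}} is an occurrence of a subformula in $A$, together with numerical values for the variables bound above that occurrence. We write $C(k)$ for the instance obtained from $\forall x C$ or $\exists x C$ by giving $x$ the value $k$. An instance of an equation is \textbf{\emph{true}} or \textbf{\emph{false}}, and the \textbf{\emph{value}} of an instance of $X(s)$ is the value of $s$.
\end{definition}

\begin{definition}[Games]
A \textbf{\emph{position}} is a pair $(\Delta, B)$ of a finite set $\Delta$ of instances, the \textbf{\emph{hypotheses}}, and an instance $B$, the \textbf{\emph{goal}}. It is \textbf{\emph{won}} if $B$ is a true equation, if $\Delta$ contains a false equation, or if $B$ is an $X$-atom and $\Delta$ contains an $X$-atom of the same value.

The \textbf{\emph{game for $A$}} starts at $(\emptyset, A)$. In each round Player (P) makes a move, and Opponent (O) replies with a number $m$:
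\begin{center}
\begin{tabular}{lll}
Move & Requirement & Next position \\ \hline
pass & & $(\Delta, B)$ \\
open & $B = B_0 \wedge B_1$ & $(\Delta, B_{\min(m,1)})$ \\
open & $B = \forall x C$ & $(\Delta, C(m))$ \\
open & $B = C \rightarrow D$ & $(\Delta \cup \{C\}, D)$ \\
offer $k$ & $B = \exists x C$ & $(\Delta, C(k))$ \\
use $C \wedge D$ & $C \wedge D \in \Delta$ & $(\Delta \cup \{C, D\}, B)$ \\
use $\forall x C$ at $k$ & $\forall x C \in \Delta$ & $(\Delta \cup \{C(k)\}, B)$ \\
use $\exists x C$ & $\exists x C \in \Delta$ & $(\Delta \cup \{C(m)\}, B)$ \\
use $C \rightarrow D$ & $C \rightarrow D \in \Delta$ & $(\Delta \cup \{D\}, B)$ if $m = 0$; \ $(\Delta, C)$ if $m > 0$
\end{tabular}
\end{center}
In the last line, we say that O \textbf{\emph{concedes}} if $m = 0$, and \textbf{\emph{challenges}} otherwise. A move whose requirement fails counts as a pass, and so does any move at a won position.
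\end{definition}

\begin{definition}[Strategies]
A \textbf{\emph{strategy}} is a function from finite sequences $\bs$ of replies to moves. We write $\pos(\bs)$ for the position it reaches after $\bs$, and $W(\bs)$ for `$\pos(\bs)$ is won'. The strategy is \textbf{\emph{winning}} if $\exists k \, W(\overline{g}k)$ holds for all $g : \mathbb{N} \rightarrow \mathbb{N}$.
\end{definition}

If the strategy is primitive recursive, then so is $W$, and $\exists k \, W(\overline{g}k)$ is a sentence of $\PA(g)$. This is the sentence meant in clause 2 of the theorem. Note that $W$ is closed under extension of sequences.

Informally, our plays are the \emph{P-views} of \cite{HO,Yamada}. A challenge discards the old goal, which corresponds to \emph{well-bracketing}, and our winning condition corresponds to \emph{totality} and \emph{noetherianity}.

\begin{example}
On $X(0) \rightarrow \neg\neg X(0)$, P opens twice and then uses $\neg X(0)$. If O concedes, then $0 = 1$ becomes a hypothesis. If O challenges, then the goal is $X(0)$, which is a hypothesis. In either case the position is won.
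\end{example}

\subsection{From winning strategies to proofs}
\label{SecProofs}
Since $A$ has finitely many subformulas, a case distinction defines a formula $\Tr$ that expresses the truth of an instance. $\HA$ proves that $\Tr$ commutes with the connectives and the quantifiers. We call a position $(\Delta, B)$ \emph{valid} if $\forall C \in \Delta \, \Tr(C)$ implies $\Tr(B)$.

\begin{lemma}[Local soundness]
\label{LemLocal}
Given a primitive recursive strategy, $\HA$ proves that $\pos(\bs)$ is valid if it is won, or if $\pos(\bs m)$ is valid for all $m$.
\end{lemma}
\begin{proof}
Won positions are clearly valid. For the second claim, assume that the hypotheses of $\pos(\bs)$ are true, and distinguish cases on the move, which is decidable.

If P uses $\exists x C$, then there is $m$ with $\Tr(C(m))$, and we apply the validity of $\pos(\bs m)$. If P uses $C \rightarrow D$, then the validity of $\pos(\bs 1)$ gives $\Tr(C)$. Hence $\Tr(D)$ holds, and the validity of $\pos(\bs 0)$ gives the goal. The other moves are passes, introduction rules, or eliminations of $\wedge$ and $\forall$.
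\end{proof}

To reach the initial position, we need induction over the tree of plays. We obtain it from a merely classical proof that the tree has no infinite branch:

\begin{lemma}[Bar rule]
\label{LemBar}
Let $W$ be a primitive recursive predicate, provably closed under extension, such that $\PA(g) + \TI{\gamma}$ proves $\exists k \, W(\overline{g}k)$. Then, for each formula $V$, the theory $\HA + \TI{\gamma}$ proves
\[
\forall \bs \big( W(\bs) \rightarrow V(\bs) \big) \wedge \forall \bs \big( \forall m \, V(\bs m) \rightarrow V(\bs) \big) \rightarrow V(\be).
\]
\end{lemma}
\begin{proof}
First, we replace $g$ with a predicate $I$ for its initial segments. The axioms for $I$ are that $I(\be)$ holds, that any two sequences in $I$ are comparable, and that $I(\bs) \rightarrow \exists m \, I(\bs m)$. They define a function with these initial segments. Thus, classical arithmetic with $\TI{\gamma}$ derives $\exists \bs (I(\bs) \wedge W(\bs))$ from them.

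Second, we apply the G\"odel--Gentzen negative translation with a fresh proposition $\rho$ in place of falsity \cite{Friedman}. It sends instances of induction and transfinite induction to consequences of such instances. Hence, intuitionistic arithmetic with $\TI{\gamma}$, in the language with $I$ and $\rho$, derives $\rho$ from
\begin{enumerate}
\item[(a)] $I(\be)$, and any two sequences in $I$ are comparable;
\item[(b)] $I(\bs) \wedge \forall m (I(\bs m) \rightarrow \rho) \rightarrow \rho$;
\item[(c)] $I(\bs) \wedge W(\bs) \rightarrow \rho$.
\end{enumerate}
Indeed, (a) and (b) imply the translations of the axioms for $I$, and (c) derives $\rho$ from the translation of the conclusion.

Third, we argue in $\HA + \TI{\gamma}$ and assume the two premises on $V$. Let $Y(\bs)$ be $\forall \bu \succeq \bs \, V(\bu)$. Then $Y$ is closed under extension, $W(\bs)$ implies $Y(\bs)$, and $\forall m \, Y(\bs m)$ implies $Y(\bs)$. Consider Kripke forcing over the finite sequences, with constant domain $\mathbb{N}$, where equations are forced if they are true, and
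\[
\bu \Vdash I(\bs) \ :\Leftrightarrow \ \bs \preceq \bu, \qquad\qquad \bu \Vdash \rho \ :\Leftrightarrow \ Y(\bu).
\]
It is sound for intuitionistic logic. Induction and transfinite induction for a formula $B$ are forced at $\bu$ by the same principles for the formula $\bu \Vdash B$.

Clearly, (a) and (c) are forced. For (b), let $\bu \succeq \bs$ force $\forall m (I(\bs m) \rightarrow \rho)$. If $\bu \neq \bs$, then $\bu$ forces some $I(\bs m)$, and so $Y(\bu)$ holds. If $\bu = \bs$, then $Y(\bs m)$ holds for all $m$, and again $Y(\bu)$ holds. Therefore $\be \Vdash \rho$, which gives $V(\be)$.
\end{proof}

\begin{theorem}[Soundness of provably winning strategies]
\label{ThmSound}
If $\PA(g) + \TI{\gamma}$ proves that a primitive recursive strategy on the game for $A$ is winning, then $\HA + \TI{\gamma}$ proves $A$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{LemBar} with `$\pos(\bs)$ is valid' as $V(\bs)$. Its premises hold by Lemma~\ref{LemLocal}, and $V(\be)$ is equivalent to $A$.
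\end{proof}

\section{From terms to winning strategies}
\label{SecTerms}
Let us first sketch the idea. Given a term of type $A^\ast$, P evaluates it and turns to O whenever the evaluation needs a hypothesis. This strategy is primitive recursive. If the evaluation gets stuck or diverges, then P passes forever, and so \emph{correctness is a part of termination}. There are three problems in proving termination:
\begin{enumerate}
\item Types may depend on the witness of a hypothesis $\exists x C$, so that two different replies to the same question can make the evaluation ill-typed;
\item O may concede a \emph{false} hypothesis, and an ordinary model has no element for it;
\item The natural invariant, `this term wins against every O', is $\Pi^1_1$, and so it cannot occur in the definition of a fixed point in $\ID_n(g)$.
\end{enumerate}

We solve the first problem by recording the witnesses, so that P never asks twice. We solve the second one by letting every type contain the terms that run into a false equation. For the third one, we fix the replies $g$ of O and only ask that a term win against \emph{every tail of $g$}. This condition is arithmetical in $g$, and yet it is inherited along a play.

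We define the strategy in \S\ref{SecMachine} and the invariant in \S\ref{SecSafety}. We construct a model from the invariant in \S\ref{SecTypes}--\ref{SecModel}, prove the theorem in \S\ref{SecMain}, and apply it in \S\ref{SecIndependence}.

\subsection{Strategies from terms}
\label{SecMachine}
\begin{definition}[Programs]
\textbf{\emph{Programs}} $t$ and \textbf{\emph{codes}} $c$ are given by
\begin{align*}
t &::= x \mid \lambda x. t \mid t\,t \mid \langle t, t \rangle \mid \pi_0 t \mid \pi_1 t \mid 0 \mid \mathsf{S}t \mid \mathsf{R}(t,t,t) \mid \mathsf{r} \mid \mathsf{J}(t,t) \mid \hat{X} \mid h_C \mid c, \\
c &::= \hat{0} \mid \hat{1} \mid \hat{N} \mid \hat{\Pi}(t,t) \mid \hat{\Sigma}(t,t) \mid \hat{\mathrm{Id}}(t,t,t) \mid \hat{U}_j \mid \hat{L}_j(t),
\end{align*}
where $j < n$, and there is a constant $h_C$ for each instance $C$. The \textbf{\emph{pure redexes}} and their contractions are
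\begin{gather*}
(\lambda x. t)u \rhd t[u/x], \qquad \pi_i \langle t_0, t_1 \rangle \rhd t_i, \qquad \mathsf{J}(\mathsf{r}, u) \rhd u, \qquad \mathsf{R}(0, z, s) \rhd z, \\
\mathsf{R}(\mathsf{S}u, z, s) \rhd s\,u\,\mathsf{R}(u, z, s), \qquad h_C \rhd \mathsf{r} \ \text{ for a true equation $C$}.
\end{gather*}
The other \textbf{\emph{redexes}} are
\[
h_{C \wedge D} \rhd \langle h_C, h_D \rangle, \quad h_{\forall x C}\,\num{k} \rhd h_{C(k)}, \quad h_{\exists x C} \rhd \langle \num{k}, h_{C(k)} \rangle, \quad h_{C \rightarrow D}\,b \rhd h_D,
\]
where the number $k$ in the third contraction is specified below. The \textbf{\emph{evaluation contexts}} are
\[
E ::= [\,] \mid E\,t \mid \pi_i E \mid \mathsf{R}(E,t,t) \mid \mathsf{J}(E,t) \mid \hat{X}(\mathsf{S}^k E) \mid h_{\forall x C}(\mathsf{S}^k E).
\]
A \textbf{\emph{goal context}} for an atomic instance is an evaluation context. A goal context for an existential instance is an evaluation context or has the form $\langle \mathsf{S}^k E, v \rangle$.
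\end{definition}

By inspection, a closed program has at most one decomposition $G[p]$ such that $G$ is a goal context, and $p$ is a redex or the constant of a false equation. Also, if $G$ is an evaluation (resp.\ goal) context, then so is $G[E]$.

\begin{definition}[Erasure]
The \textbf{\emph{erasure}} $|\mathsf{a}|$ of a term $\mathsf{a}$ of $\ML_n$ is the program obtained by deleting type annotations, with the following conventions:
\begin{itemize}
\item Reflexivity proofs and the element of One-type become $\mathsf{r}$;
\item The eliminator of N-type becomes $\mathsf{R}$, with its step $\lambda$-abstracted;
\item The elimination of $\mathsf{p} : \mathsf{Id}(\mathsf{a}, \mathsf{b})$ with branch $x.\mathsf{d}$ becomes $\mathsf{J}(|\mathsf{p}|, |\mathsf{d}|[|\mathsf{a}|/x])$;
\item The eliminator of Zero-type becomes its argument, that of One-type becomes its branch, and Sigma-types are eliminated by projections;
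\item Codes become the corresponding codes, with bound variables $\lambda$-abstracted, where $\hat{L}_j(|\mathsf{a}|)$ is the code for $\mathsf{El}_j(\mathsf{a})$ in a higher universe.
\end{itemize}
\end{definition}

\begin{definition}[The machine]
\label{DefMachine}
A \textbf{\emph{state}} is a triple $(w, B, t)$ of a finite partial map $w$ from existential instances to numbers, an instance $B$ and a closed program $t$. It is \textbf{\emph{final}} if $B$ is a true equation, if $t$ contains the constant of a false equation, or if $t = h_C$, where $B$ and $C$ are $X$-atoms of the same value.

At a non-final state, the machine makes a move, receives a reply $m$ and proceeds as follows, where $w$ changes only in the case 3(c):
\begin{enumerate}
\item If $B$ is $B_0 \wedge B_1$, $\forall x C$ or $C \rightarrow D$, then it opens, and goes respectively to $(B_i, \pi_i t)$ with $i = \min(m, 1)$, to $(C(m), t\,\num{m})$, or to $(D, t\,h_C)$.
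\item If $B = \exists x C$ and $t = \langle \num{k}, v \rangle$, then it offers $k$ and goes to $(C(k), v)$.
\item If $B$ is atomic or existential, and $t = G[p]$ for a goal context $G$ for $B$ and a redex $p$, then:
\begin{enumerate}
\item If $p$ is pure, it passes and contracts $p$;
\item If $p$ is $h_{C \wedge D}$ or $h_{\forall x C}\,\num{k}$, it uses that hypothesis (at $k$) and contracts $p$;
\item If $p = h_{\exists x C}$, it contracts $p$ with $k = w(\exists x C)$. If this number is already defined, the move is a pass. Otherwise the move is to use $\exists x C$, and $w$ is first extended by $\exists x C \mapsto m$;
\item If $p = h_{C \rightarrow D}\,b$, it uses $C \rightarrow D$. It contracts $p$ if O concedes, and goes to $(C, b)$ if O challenges.
\end{enumerate}
\item Otherwise, it passes and keeps its state.
\end{enumerate}
At a final state, it passes forever. Given a closed program $t_0$ without constants $h_C$, the strategy $\sigma(t_0)$ plays the moves of the machine started at $(\emptyset, A, t_0)$.
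\end{definition}

Each step is a primitive recursive operation on states, and so $\sigma(t_0)$ is primitive recursive.

\begin{lemma}[Legality]
\label{LemLegal}
$\PA(g)$ proves: If the machine started at $(\emptyset, A, t_0)$ reaches a final state on the replies $g$, then $\sigma(t_0)$ reaches a won position.
\end{lemma}
\begin{proof}
Until the position $(\Delta, B)$ is won, the state $(w, B', t)$ satisfies the following by induction on the rounds: $B' = B$; if $h_C$ occurs in $t$, then $C \in \Delta$; and if $w(\exists x C) = k$, then $C(k) \in \Delta$. Indeed, these conditions ensure the requirement of each move of the machine. Each new constant $h_C$ comes from a move that adds $C$ to $\Delta$, or from an old value of $w$. Under these conditions, a final state has a won position.
\end{proof}

\subsection{Safety against a fixed Opponent}
\label{SecSafety}
\begin{convention}
Until the end of \S\ref{SecMain}, we fix $t_0$ and argue \emph{inside} $\ID_n(g)$. Programs are closed and coded by numbers. A relation on programs is a formula, possibly with numerical parameters, and equality of relations is extensional. Inductions on formulas, type expressions and derivations are external.
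\end{convention}

The maps $w$ in the run from $(\emptyset, A, t_0)$ on the replies $g$ form an increasing chain. Let $w^\ast$ be their union, made total by the default value $0$. It is arithmetical in $g$. The \emph{frozen machine} acts on pairs $(B, t)$ by Definition~\ref{DefMachine}, with $w^\ast$ in place of $w$. It consumes one reply at each step, as before.

\begin{definition}[Safety]
A pair $(B, t)$ is \textbf{\emph{safe}} if, for every $j$, the frozen machine started at $(B, t)$ reaches a final state on the replies $g(j), g(j+1), \dots$.
\end{definition}

\begin{definition}[Safe reduction]
We write $E[p] \red E[p']$ if $p \rhd p'$, subject to two conditions. A redex $h_{\exists x C}$ is contracted with $k = w^\ast(\exists x C)$. A redex $h_{C \rightarrow D}\,b$ is contracted \emph{only if $(C, b)$ is safe}.

A program $t$ is \textbf{\emph{absurd}} if $t \red^\ast E[h_C]$ for some $E$ and some false equation $C$.
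\end{definition}

These notions are arithmetical in $g$. There is no circularity, since safety is defined without $\red$. The relation $\red$ is deterministic and closed under evaluation contexts. In particular, if $t$ is absurd, then so is $E[t]$.

\begin{lemma}[Closure properties of safety]
\label{LemSafe}
\leavevmode
\begin{enumerate}
\item If $(A, t_0)$ is safe, then $\sigma(t_0)$ reaches a won position on the replies $g$.
\item $(B_0 \wedge B_1, t)$ is safe if both $(B_i, \pi_i t)$ are; $(\forall x C, t)$ is safe if all $(C(k), t\,\num{k})$ are; $(C \rightarrow D, t)$ is safe if $(D, t\,h_C)$ is; and $(\exists x C, \langle \num{k}, v \rangle)$ is safe if $(C(k), v)$ is.
\item Let $B$ be atomic or existential, and $G$ a goal context for $B$. Then $(B, G[u])$ is safe if $u \red u'$ and $(B, G[u'])$ is safe. It is also safe if $u$ is absurd.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first clause, note that every witness used by the machine agrees with $w^\ast$. Hence, the machine and the frozen machine pass through the same pairs $(B, t)$ on the replies $g$. Finality does not depend on $w$, and so Lemma~\ref{LemLegal} applies.

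For the second clause, start the frozen machine with the replies from $j$ on. Unless it is already in a final state, one step takes it to a pair that is assumed to be safe. The remaining replies are those from $j+1$ on, and so it reaches a final state.

The same argument proves the third clause. One step takes $(B, G[u])$ to $(B, G[u'])$, unless the redex is $h_{C \rightarrow D}\,b$ and O challenges. In that case it leads to $(C, b)$, which is safe by the definition of $\red$. Finally, if $u$ is absurd, then finitely many applications of this fact reduce the claim to $u = E[h_C]$ with $C$ false, where the state is final.
\end{proof}

\subsection{Semantic types}
\label{SecTypes}
\begin{definition}[Semantic types]
A \textbf{\emph{semantic type}} is a symmetric and transitive relation $\cX$ on programs that satisfies
\begin{itemize}
\item \textsc{(Red)} If $t \red u$, then $\cX(t, t') \Leftrightarrow \cX(u, t')$;
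\item \textsc{(Abs)} If $t$ and $t'$ are absurd, then $\cX(t, t')$.
\end{itemize}
A \textbf{\emph{family}} over $\cX$ is an assignment $a \mapsto \cY_a$ of relations such that $\cX(a, a')$ implies that $\cY_a$ is a semantic type and $\cY_a = \cY_{a'}$.
\end{definition}

\begin{definition}[Values]
A program $t$ has \textbf{\emph{value}} $0$ if $t \red^\ast 0$, and value $0^\dagger$ if it is absurd. It has value $k+1$ (resp.\ $(k+1)^\dagger$) if $t \red^\ast \mathsf{S}u$ for some $u$ of value $k$ (resp.\ $k^\dagger$).
\end{definition}

A program has at most one value. Let $K$ be $\hat{X}$ or $h_{\forall x C}$. By the choice of evaluation contexts, we have
\begin{equation}
\label{Strict}
K\,a \red^\ast K\,\num{k} \ \text{ if $a$ has value $k$}; \qquad K\,a \text{ is absurd if $a$ has value $k^\dagger$}.
\end{equation}

\begin{definition}[Constructions on semantic types]
Given a semantic type $\cX$ and a family $\cY$ over it, we define the following relations between $t$ and $t'$:
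\begin{itemize}
\item $\mathit{One}$ always holds, and $\mathit{Zero}$ holds if $t$ and $t'$ are absurd;
\item $\mathit{Nat}$ holds if $t$ and $t'$ have the same value;
\item $\mathit{Atom}_k$ holds if both are absurd, or if each reduces to the constant of an $X$-atom of value $k$;
\item $\Pi(\cX, \cY)$ holds if $\cX(a, a')$ implies $\cY_a(t\,a, t'a')$ for all $a$ and $a'$;
\item $\Sigma(\cX, \cY)$ holds if $\cX(\pi_0 t, \pi_0 t')$ and $\cY_{\pi_0 t}(\pi_1 t, \pi_1 t')$;
\item $\mathit{Id}(\cX, a, b)$ holds if both are absurd, or if both reduce to $\mathsf{r}$ and $\cX(a, b)$.
\end{itemize}
\end{definition}

\begin{lemma}[Well-defined constructions on semantic types]
\label{LemTypes}
These relations are semantic types. Besides, $\mathit{Id}(\cX, a, b) = \mathit{Id}(\cX, a', b')$ if $\cX(a, a')$ and $\cX(b, b')$.
\end{lemma}
\begin{proof}
The claims on $\mathit{One}$, $\mathit{Zero}$, $\mathit{Nat}$, $\mathit{Atom}_k$ and $\mathit{Id}$ follow from the determinacy of $\red$ and the symmetry and transitivity of $\cX$. The relations $\Pi$ and $\Sigma$ are symmetric and transitive because $\cY$ is a family. They inherit Red and Abs because $[\,]\,a$ and $\pi_i[\,]$ are evaluation contexts. For Red on $\Sigma$, note also that if $t \red u$, and either $\pi_0 t$ or $\pi_0 u$ is in the domain of $\cX$, then $\cX(\pi_0 t, \pi_0 u)$, whence $\cY_{\pi_0 t} = \cY_{\pi_0 u}$.
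\end{proof}

\subsection{Universes}
\label{SecUniverses}
We next construct the universes, spending one fixed point on each. Since $\Pi$ is not monotone in its domain, we define membership $T_i$ together with \emph{non-membership} $F_i$ \cite{Aczel80,Feferman}. We abbreviate the relation $T_i(c, \_, \_)$ as $T_i(c)$.

\begin{definition}[Universes]
Let $i < n$, and assume that $T_j$ and $\mathcal{U}_j$ have been defined for $j < i$. The \textbf{\emph{base codes}} are $\hat{0}$, $\hat{1}$, $\hat{N}$, $\hat{X}\num{k}$, $\hat{U}_j$ and $\hat{L}_j(a)$ for $j < i$. They stand for $\mathit{Zero}$, $\mathit{One}$, $\mathit{Nat}$, $\mathit{Atom}_k$, $\mathcal{U}_j$ and $T_j(a)$, respectively. We assign a condition $\Phi_d(t, t')$ to the following programs $d$:
\begin{center}
\begin{tabular}{ll}
$d$ & $\Phi_d(t, t')$ \\ \hline
a base code & the relation for which $d$ stands holds of $t, t'$ \\
$\hat{\Pi}(a, b)$ & $\forall x, x' \, \big( F_i(a, x, x') \vee T_i(b\,x, t\,x, t'x') \big)$ \\
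$\hat{\Sigma}(a, b)$ & $T_i(a, \pi_0 t, \pi_0 t') \wedge T_i(b(\pi_0 t), \pi_1 t, \pi_1 t')$ \\
$\hat{\mathrm{Id}}(a, x, y)$ & $(t, t' \text{ are absurd}) \vee \big( t, t' \red^\ast \mathsf{r} \wedge T_i(a, x, y) \big)$
\end{tabular}
\end{center}
Let $\overline{\Phi}_d$ be obtained from $\neg \Phi_d$ by pushing the negation inwards and replacing $\neg T_i$ with $F_i$, and $\neg F_i$ with $T_i$. We take $T_i$ and $F_i$ to satisfy
\begin{align*}
T_i(c, t, t') &\Leftrightarrow c \text{ is absurd} \ \vee \ \exists d \, \big( c \red^\ast d \wedge \Phi_d(t, t') \big), \\
F_i(c, t, t') &\Leftrightarrow \exists d \, \big( c \red^\ast d \wedge \overline{\Phi}_d(t, t') \big),
\end{align*}
where $d$ ranges over the programs in the table. The right-hand sides are positive in $T_i$ and $F_i$, and so one fixed point of $\ID_{i+1}(g)$ codes such a pair.

A program $c$ is \textbf{\emph{decided}} at level $i$ if $F_i(c)$ is the complement of $T_i(c)$. We define $\mathcal{U}_i(c, c')$ to hold if $c$ and $c'$ are decided at level $i$, and $T_i(c) = T_i(c')$ is a semantic type.
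\end{definition}

\begin{lemma}[Well-defined universes]
\label{LemUniverses}
The relation $\mathcal{U}_i$ is a semantic type, and $T_i$ is a family over it. Moreover, the following hold:
\begin{enumerate}
\item Each base code is decided, and $T_i$ sends it to the relation for which it stands;
\item Assume $\mathcal{U}_i(a, a)$, and that $T_i(a, x, x')$ implies $\mathcal{U}_i(b\,x, b\,x')$. Then $\hat{\Pi}(a, b)$ and $\hat{\Sigma}(a, b)$ are decided, and $T_i$ sends them to $\Pi$ and $\Sigma$ of $T_i(a)$ and $x \mapsto T_i(b\,x)$;
\item If $\mathcal{U}_i(a, a)$, then $\hat{\mathrm{Id}}(a, x, y)$ is decided, and $T_i$ sends it to $\mathit{Id}(T_i(a), x, y)$;
\item $\Pi(\mathit{Nat}, x \mapsto \mathcal{U}_0)$ relates $\hat{X}$ to itself.
\end{enumerate}
\end{lemma}
\begin{proof}
The programs $d$ in the table are irreducible and not absurd. Hence, by determinacy, at most one case of the fixed point equations applies to a given $c$, and $T_i(c)$ and $F_i(c)$ are invariant under reduction of $c$. This gives Red for $\mathcal{U}_i$. If $c$ is absurd, then $T_i(c) = \mathit{One}$ and $F_i(c)$ is empty, which gives Abs. Symmetry, transitivity and the family condition hold by definition.

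The clauses 1 and 3 follow directly from the equations. For the clause 2, recall that $a$ is decided, and that $b\,x$ is decided whenever $T_i(a, x, x')$. Thus, for $d = \hat{\Pi}(a, b)$, the condition $\Phi_d(t, t')$ says that $T_i(a, x, x')$ always implies $T_i(b\,x, t\,x, t'x')$. The condition $\overline{\Phi}_d(t, t')$ says that $T_i(a, x, x')$ and $F_i(b\,x, t\,x, t'x')$ hold for some $x$ and $x'$, which is its negation.

For $d = \hat{\Sigma}(a, b)$, if $T_i(a, \pi_0 t, \pi_0 t')$ fails, then $\Phi_d$ fails and $\overline{\Phi}_d$ holds. Otherwise $b(\pi_0 t)$ is decided, and again exactly one of them holds. Finally, the clause 4 follows from (\ref{Strict}), the clause 1, Red and Abs.
\end{proof}

\subsection{Interpretation of MLTT}
\label{SecModel}
\begin{definition}[Interpretation]
Let $\theta$ assign programs to variables. We define a relation $\sem{\mathsf{A}}\theta$ by recursion on the type expression $\mathsf{A}$. One-, Zero- and N-types and $\mathsf{U}_i$ are sent to $\mathit{One}$, $\mathit{Zero}$, $\mathit{Nat}$ and $\mathcal{U}_i$. Further,
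\begin{align*}
\sem{\Pi_{x:\mathsf{A}} \mathsf{B}}\theta &:= \Pi\big(\sem{\mathsf{A}}\theta, a \mapsto \sem{\mathsf{B}}(\theta, a)\big), & \sem{\mathsf{Id}_{\mathsf{A}}(\mathsf{a}, \mathsf{b})}\theta &:= \mathit{Id}\big(\sem{\mathsf{A}}\theta, |\mathsf{a}|\theta, |\mathsf{b}|\theta\big), \\
\sem{\Sigma_{x:\mathsf{A}} \mathsf{B}}\theta &:= \Sigma\big(\sem{\mathsf{A}}\theta, a \mapsto \sem{\mathsf{B}}(\theta, a)\big), & \sem{\mathsf{El}_i(\mathsf{a})}\theta &:= T_i(|\mathsf{a}|\theta).
\end{align*}
Given a context, we write $\theta \sim \theta'$ if $\sem{\mathsf{A}}\theta$ relates $\theta(x)$ to $\theta'(x)$ for each of its entries $x : \mathsf{A}$.
\end{definition}

Since erasure commutes with substitution, we have $\sem{\mathsf{B}[\mathsf{a}/x]}\theta = \sem{\mathsf{B}}(\theta, |\mathsf{a}|\theta)$.

\begin{lemma}[Soundness]
\label{LemModel}
For each derivable judgement of $\ML_n$, the theory $\ID_n(g)$ proves the following for all $\theta \sim \theta'$ on its context:
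\begin{enumerate}
\item For $\mathsf{A}\ \mathsf{type}$ (resp.\ $\mathsf{A} = \mathsf{B}\ \mathsf{type}$): $\sem{\mathsf{A}}\theta$ is a semantic type, equal to $\sem{\mathsf{A}}\theta'$ (resp.\ $\sem{\mathsf{B}}\theta'$);
\item For $\mathsf{a} : \mathsf{A}$ (resp.\ $\mathsf{a} = \mathsf{b} : \mathsf{A}$): $\sem{\mathsf{A}}\theta$ relates $|\mathsf{a}|\theta$ to $|\mathsf{a}|\theta'$ (resp.\ $|\mathsf{b}|\theta'$).
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation. By the induction hypothesis on the context, $\sim$ is symmetric and transitive. This and the substitution equation give the structural rules, conversion and the equivalence rules. The formation rules follow from Lemma~\ref{LemTypes}, and the rules for codes and their decoding from Lemmata~\ref{LemTypes} and \ref{LemUniverses}. Equations that commute lifting with the other codes hold too, since $\mathcal{U}_i$ compares codes by the relations they denote.

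For each remaining term former, we show that related arguments give related results. This covers both its typing rule and its congruence rule. Application and the projections preserve relatedness by the definitions of $\Pi$ and $\Sigma$. So do abstraction and pairing, by Red. For pairing, note that $\pi_0 \langle a, b \rangle$ is related to $a$, and so it selects the same member of the family. The introduction rules for One-, N- and Id-types are immediate. For the eliminators, let $\cY$ be the family that interprets the motive.
\begin{itemize}
\item \textsc{(One)} All programs are related, so that $\cY$ is constant.
\item \textsc{(Zero)} The arguments are absurd, and so they are related in every semantic type by Abs.
\item \textsc{(N)} Let $a$ and $a'$ have the same value $k$ or $k^\dagger$. We show by induction on $k$ that $\cY_a$ relates $\mathsf{R}(a, z, s)$ to $\mathsf{R}(a', z', s')$. If the value is $0^\dagger$, both programs are absurd. If it is $0$, they reduce to $z$ and $z'$, and $\cY_a = \cY_0$. Otherwise, $a \red^\ast \mathsf{S}u$ and $a' \red^\ast \mathsf{S}u'$, and the programs reduce to $s\,u\,\mathsf{R}(u, z, s)$ and $s'u'\,\mathsf{R}(u', z', s')$. These are related in $\cY_{\mathsf{S}u} = \cY_a$ by the induction hypothesis and the premise on the step.
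\item \textsc{(Id)} Let $\mathit{Id}(\cX, a, b)$ relate $p$ to $p'$. If they are absurd, then so are the two results. Otherwise, both reduce to $\mathsf{r}$, and $\cX(a, b)$ holds. Then the triples $(a, a, \mathsf{r})$ and $(a, b, p)$ are related, so that $\cY_{a,a,\mathsf{r}} = \cY_{a,b,p}$. The two results reduce to the two branches at the left endpoints, which are related in $\cY_{a,a,\mathsf{r}}$.
\end{itemize}
In each computation rule, the erasure of the left-hand side equals or reduces to that of the right-hand side, and so Red applies. The $\eta$-rules hold by Red, because $\Pi$ and $\Sigma$ only inspect applications and projections, and $\mathit{One}$ is total.
\end{proof}

\subsection{The arithmetic of MLTT}
\label{SecMain}
Given an instance $B$, we write $\sem{B}$ for $\sem{B^\ast}\theta$, where $\theta$ sends $X$ to $\hat{X}$ and the number variables to the numerals of their values. It is a semantic type by Lemmata~\ref{LemUniverses} and \ref{LemModel}. The following lemma connects the model with the game. Note that its first clause holds \emph{whether or not $B$ is true}.

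\begin{lemma}[Hypotheses are elements, and elements are safe]
\label{LemReflect}
For each instance $B$:
\begin{enumerate}
\item $\sem{B}(h_B, h_B)$;
\item If $\sem{B}(t, t)$, then $(B, t)$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
First, consider a function symbol applied to programs with values in $\mathbb{N}$. The erasure of its definition then has the expected value. This follows by induction on the definition, with an inner induction on the recursion argument. Hence, the erasure of each closed arithmetical term has the value of that term.

We now prove both clauses by induction on the subformula, for all values of its variables at once. We use Red and Lemma~\ref{LemSafe} throughout.
\begin{itemize}
\item \textsc{(Equation)} If $B$ is true, then $h_B \red \mathsf{r}$, its two sides are related by $\mathit{Nat}$, and every pair $(B, t)$ is final. If $B$ is false, then $\sem{B} = \mathit{Zero}$. In this case $h_B$ is absurd, and $(B, t)$ is safe for each absurd $t$.

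\item \textsc{($X$-atom)} If $B$ has value $k$, then $\sem{B} = \mathit{Atom}_k$ by (\ref{Strict}), and this relation holds of $h_B$. An element $t$ is absurd or reduces to a constant that makes the state final. Either way, $(B, t)$ is safe.

\item \textsc{($B_0 \wedge B_1$)} We have $\pi_i h_B \red^\ast h_{B_i}$, which gives the clause 1. If $t$ is an element of $\sem{B}$, then $\pi_i t$ is an element of $\sem{B_i}$, which gives the clause 2.

\item \textsc{($C \rightarrow D$)} Assume $\sem{C}(b, b')$. By the clause 2 for $C$, both $(C, b)$ and $(C, b')$ are safe. Therefore $h_B\,b \red h_D$ and $h_B\,b' \red h_D$, and the clause 1 for $D$ gives the clause 1. If $t$ is an element of $\sem{B}$, then $t\,h_C$ is an element of $\sem{D}$ by the clause 1 for $C$. Hence $(D, t\,h_C)$ is safe, and so is $(B, t)$.

\item \textsc{($\forall x C$)} Let $a$ and $a'$ have the same value. If it is $k^\dagger$, then $h_B\,a$ and $h_B\,a'$ are absurd by (\ref{Strict}), and Abs applies. If it is $k$, then both reduce to $h_{C(k)}$, and the family at $a$ equals $\sem{C(k)}$. This gives the clause 1. If $t$ is an element of $\sem{B}$, then each $t\,\num{k}$ is an element of $\sem{C(k)}$, which gives the clause 2.

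\item \textsc{($\exists x C$)} We have $h_B \red \langle \num{k}, h_{C(k)} \rangle$ for $k = w^\ast(B)$, and so the clause 1 for $C(k)$ gives the clause 1.

Let $t$ be an element of $\sem{B}$. Then $\pi_0 t$ has a value. Hence, either $t$ is absurd, and $(B, t)$ is safe, or $t \red^\ast \langle u, v \rangle$ for some $u$ that has a value. In the latter case, we apply the clause 3 of Lemma~\ref{LemSafe} to the goal contexts $[\,]$ and $\langle \mathsf{S}^j[\,], v \rangle$. If $u$ has value $k^\dagger$, this shows that $(B, t)$ is safe. If $u$ has value $k$, it reduces the claim to the safety of $(B, \langle \num{k}, v \rangle)$. Now the family at $\pi_0 t$ equals $\sem{C(k)}$, and $\pi_1 t \red^\ast v$. Thus $v$ is an element of $\sem{C(k)}$, so that $(C(k), v)$ is safe, and so is $(B, \langle \num{k}, v \rangle)$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[The arithmetic of MLTT]
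\label{ThmMain}
For $n \geqslant 1$, the following are equivalent:
\begin{enumerate}
\item $\ML_n$ derives $X : \mathsf{N} \Rightarrow \mathsf{U}_0 \vdash \mathsf{a} : A^\ast$ for some term $\mathsf{a}$;
\item $\PA(g) + \TI{\gamma_n}$ proves that some fixed primitive recursive strategy on the game for $A$ is winning;
\item $\HA + \TI{\gamma_n}$ proves $A$.
\end{enumerate}
Consequently, $A^\ast$ is inhabited in $\ML$ if and only if $\HA + \TI{\Gamma_0}$ proves $A$.
\end{theorem}
\begin{proof}
Assume the clause 1, and let $t_0 := |\mathsf{a}|[\hat{X}/X]$. By Lemmata~\ref{LemUniverses} and \ref{LemModel}, the theory $\ID_n(g)$ proves $\sem{A}(t_0, t_0)$. By Lemma~\ref{LemReflect}, it proves that $(A, t_0)$ is safe. By Lemma~\ref{LemSafe}, it then proves $\exists k \, W(\overline{g}k)$ for the strategy $\sigma(t_0)$. This sentence mentions no fixed points, and so Theorem~\ref{ThmUpper} gives the clause 2.

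The clause 2 implies the clause 3 by Theorem~\ref{ThmSound}.

Finally, the translation validates the axioms and rules of $\HA$ \cite{ML75}. It validates $\TI{\gamma_n}$ by Theorem~\ref{ThmLower}, since each translated formula has a code in $\mathsf{U}_0$. Hence, the clause 3 implies the clause 1. The last claim follows because a derivation in $\ML$ uses finitely many universes.
\end{proof}

\begin{remark}
The theorem remains true if we add Streicher's eliminator K, i.e., uniqueness of identity proofs. We erase K to $\mathsf{J}$, and the case Id of Lemma~\ref{LemModel} goes through in the same way.
\end{remark}

\subsection{Extensions and independence}
\label{SecIndependence}
Given a set $\Xi$ of sentences, let $\ML + \Xi$ be $\ML$ with an inhabitant of $B^\ast$ postulated for each $B \in \Xi$, where $X$ is a fixed parameter.

\begin{corollary}[First-order extensions]
The type $A^\ast$ is inhabited in $\ML + \Xi$ if and only if $\HA + \TI{\Gamma_0} + \Xi$ proves $A$.
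\end{corollary}
\begin{proof}
A derivation on either side uses finitely many $B_1, \dots, B_r \in \Xi$. Apply Theorem~\ref{ThmMain} to $B_1 \wedge \dots \wedge B_r \rightarrow A$.
\end{proof}

By Theorem~\ref{ThmMain}, a first-order sentence can be unprovable in MLTT for only two reasons. Either it has no primitive recursive winning strategy, or none of these strategies can be proved to win by transfinite induction below $\Gamma_0$. The consistency of MLTT is an example of the second kind.

We close with two examples of the first kind. The independence of Markov's principle is known \cite{CM,PT,Yamada}, and we include it to show how little argument remains. Let $H(e, y)$ be an equation which says that the $e$-th Turing machine halts within $y$ steps.

\begin{corollary}[Independence of Markov's principle and double negation shift]
The translations of the following sentences are not inhabited in $\ML$:
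\begin{enumerate}
\item $\forall e \, \big( \neg\neg \exists y \, H(e, y) \rightarrow \exists y \, H(e, y) \big)$;
\item $\forall x \, \neg\neg X(x) \rightarrow \neg\neg \forall x \, X(x)$.
\end{enumerate}
In particular, Markov's principle for functions $\mathsf{N} \Rightarrow \mathsf{N}$, which implies the first sentence, is not provable in $\ML$.
\end{corollary}
\begin{proof}
Since $\PA(g) + \TI{\Gamma_0}$ is true for every $g$, it suffices by Theorem~\ref{ThmMain} to show that neither sentence has a computable winning strategy.

Assume that the first one has such a strategy. Given $e$, let O reply with $e$ when P opens the quantifier, and with $0$ otherwise. We follow the play until it is won or P uses the hypothesis $\neg\neg \exists y \, H(e, y)$. One of these events occurs because the strategy is winning.

In the first event, P has offered a true witness, and so the machine $e$ halts. In the second event it does not halt. For otherwise, let O challenge at every use of an implication, and reply with a true witness at every use of $\exists y \, H(e, y)$. Then no false equation becomes a hypothesis, and every later goal is $\neg \exists y \, H(e, y)$ or $\bot$, so that the play is never won. Hence, we have decided the halting problem, a contradiction.

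For the second sentence, let O always challenge. Whenever P opens $\forall x \, X(x)$, let O reply with a number that is not the value of an $X$-atom among the hypotheses. Then no equation becomes a hypothesis, and the only equation that becomes a goal is $\bot$. An $X$-atom becomes the goal only with such a fresh value. An $X$-atom becomes a hypothesis only when P opens $\neg X(k)$, which makes $\bot$ the goal. Thus, no position is won, whatever the strategy.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AJV} Abramsky, S., Jagadeesan, R., V\'ak\'ar, M.: Games for dependent types. In: ICALP (2015)
\bibitem{Aczel77} Aczel, P.: The strength of Martin-L\"of's intuitionistic type theory with one universe. In: Proceedings of the Symposiums on Mathematical Logic, Oulu 1974 and Helsinki 1975 (1977)
\bibitem{Aczel80} Aczel, P.: Frege structures and the notions of proposition, truth and set. In: The Kleene Symposium. North-Holland (1980)
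\bibitem{Allen} Allen, S.F.: A non-type-theoretic definition of Martin-L\"of's types. In: LICS (1987)
\bibitem{Arai98} Arai, T.: Some results on cut-elimination, provable well-orderings, induction and reflection. Ann. Pure Appl. Logic 95 (1998)
\bibitem{Arai11} Arai, T.: Quick cut-elimination for strictly positive cuts. Ann. Pure Appl. Logic 162 (2011)
\bibitem{Avigad00} Avigad, J.: Interpreting classical theories in constructive ones. J. Symb. Logic 65 (2000)
\bibitem{Beeson} Beeson, M.J.: Foundations of Constructive Mathematics. Springer (1985)
\bibitem{BS} Berger, U., Schwichtenberg, H.: An inverse of the evaluation functional for typed $\lambda$-calculus. In: LICS (1991)
\bibitem{BL} Blot, V., Laird, J.: Extensional and intensional semantic universes: a denotational model of dependent types. In: LICS (2018)
\bibitem{Coquand95} Coquand, T.: A semantics of evidence for classical arithmetic. J. Symb. Logic 60 (1995)
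\bibitem{Coquand13} Coquand, T.: About Goodman's theorem. Ann. Pure Appl. Logic 164 (2013)
\bibitem{CH} Coquand, T., Hofmann, M.: A new method for establishing conservativity of classical systems over their intuitionistic version. Math. Struct. Comput. Sci. 9 (1999)
\bibitem{CM} Coquand, T., Mannaa, B.: The independence of Markov's principle in type theory. Log. Methods Comput. Sci. 13 (2017)
\bibitem{Feferman} Feferman, S.: Iterated inductive fixed-point theories: application to Hancock's conjecture. In: Patras Logic Symposion. North-Holland (1982)
\bibitem{Felscher} Felscher, W.: Dialogues, strategies, and intuitionistic provability. Ann. Pure Appl. Logic 28 (1985)
\bibitem{Friedman} Friedman, H.: Classically and intuitionistically provably recursive functions. In: Higher Set Theory, LNM 669. Springer (1978)
\bibitem{FS} Friedman, H., Scedrov, A.: Arithmetic transfinite induction and recursive well-orderings. Adv. Math. 56 (1985)
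\bibitem{Goodman} Goodman, N.D.: Relativized realizability in intuitionistic arithmetic of all finite types. J. Symb. Logic 43 (1978)
\bibitem{Gordeev} Gordeev, L.: Proof-theoretical analysis: weak systems of functions and classes. Ann. Pure Appl. Logic 38 (1988)
\bibitem{Hancock} Hancock, P.: Ordinals and Interactive Programs. PhD thesis, University of Edinburgh (2000)
\bibitem{Hofmann} Hofmann, M.: Syntax and semantics of dependent types. In: Semantics and Logics of Computation. Cambridge University Press (1997)
\bibitem{HO} Hyland, J.M.E., Ong, C.-H.L.: On full abstraction for PCF: I, II, and III. Inf. Comput. 163 (2000)
\bibitem{JKSS} J\"ager, G., Kahle, R., Setzer, A., Strahm, T.: The proof-theoretic analysis of transfinitely iterated fixed point theories. J. Symb. Logic 64 (1999)
\bibitem{Jervell} Jervell, H.R.: Constructive universes I. In: Higher Set Theory, LNM 669. Springer (1978)
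\bibitem{ML75} Martin-L\"of, P.: An intuitionistic theory of types: predicative part. In: Logic Colloquium '73. North-Holland (1975)
\bibitem{OttenBerg} Otten, D., van den Berg, B.: Conservativity of type theory over higher-order arithmetic. In: CSL (2024)
\bibitem{PT} P\'edrot, P.-M., Tabareau, N.: Failure is not an option: an exceptional type theory. In: ESOP (2018)
\bibitem{Veldman} Veldman, W.: An intuitionistic completeness theorem for intuitionistic predicate logic. J. Symb. Logic 41 (1976)
\bibitem{Yamada} Yamada, N.: Game semantics of Martin-L\"of type theory. arXiv preprint (2019)
\bibitem{YamadaU} Yamada, N.: Game semantics of universes. arXiv:2203.13069 (2022)
\end{thebibliography}

\end{document}
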